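# What Manipulating Your Own Agent Can Achieve: Users of Learning Agents in General Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Users who delegate a repeated game to regret-minimizing agents play a meta-game in which they choose the payoffs to declare to those agents. Kolumbus and Nisan showed that misreporting can pay in dominance-solvable games, and that in opposing-interests 2×2 games the meta-game equilibrium leaves the users with their Nash utilities. We extend both results to general games, with unrestricted declarations.

In every finite game with any number of players, the utility a user can guarantee by a declaration is exactly her pessimistic mixed Stackelberg value. This characterizes the manipulation-free games. In every finite two-player game, a meta-game equilibrium whose utilities do not depend on the learning algorithms gives the users the utilities of a Nash equilibrium of the true game. We determine exactly which of these utilities arise in equilibria that hold for all regret-minimizing agents. The statement about Nash utilities fails for three players, and we show what remains of it in almost all games.

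## 1 Introduction

A user who hands a repeated strategic task to a learning algorithm must tell it what to maximize. Her instruction affects what the other users' algorithms learn, so the truth need not be her best instruction. Kolumbus and Nisan [10] modeled this choice as a *meta-game* between the users and proved two results on finite games:

- In a two-player game with a dominant strategy, a user gains by misreporting if committing to a pure action would benefit her [10, Theorem 1].
- In opposing-interests 2×2 games, equilibria of the meta-game give the same utilities as truthful declarations [10, Theorem 4].

Both analyses work with declared games that have a unique coarse correlated equilibrium (CCE), so that the agents' play can be predicted. This method has limited reach, because a unique CCE is either pure or has just two players mixing over two actions each [17]. We therefore ask: **in a general game, what can a user gain by manipulating her agent, and what do the users get when they all try?**

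Our answer to the first question does not predict the play. The user declares her true utility plus a weighted sum of the other agents' regrets. Her agent secures a high value of this sum, and the other agents drive the regret terms down, so her true utility is high. This gives her the pessimistic Stackelberg value with *mixed* commitment in every finite game, and no declaration guarantees more (Theorem 1). Necessary and sufficient conditions for a game to be manipulation-free follow (Theorem 2).

For the second question, we show that the coincidence with Nash utilities needs neither opposing interests nor the 2×2 format (Theorem 3). We then classify the equilibrium utilities that can be sustained for all regret-minimizing agents, completely for two players (Theorem 4), and give a necessary condition for almost all games with more players (Theorem 5). Proofs appear in the appendices.

## 2 The Meta-Game Model

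We use the model of [10], with every payoff function allowed as a declaration. There are $n\ge2$ users. User $i$ has a finite action set $A_i$ with $|A_i|\ge2$ and a true utility $u_i:A\to\mathbb R$, where $A=\prod_jA_j$. She gives her agent a *declaration* $d_i:A\to\mathbb R$. The agents then play for $T$ rounds. Each agent knows $T$ and its own declaration, and observes all past action profiles $a^t$. Functions on $A$ are extended linearly to distributions.

For a map $\phi:A_j\to A_j$, put
$$g_{j,\phi}(a)=d_j(\phi(a_j),a_{-j})-d_j(a).$$
Agent $j$'s regret is $R_j^T=\max\{0,\max_{\phi\in\Phi_j}\sum_t g_{j,\phi}(a^t)\}$. We require $\mathbb E R_j^T=o(T)$ for every declaration and every behavior of the others. We consider two classes of agents:

- *regret-minimizing* agents, for which $\Phi_j$ consists of the constant maps;
- *no-swap-regret* agents, for which $\Phi_j$ consists of all maps.

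Statements that do not name a class hold for each of the two.

Let $\sigma^T(d)$ be the expected empirical distribution of play under $d=(d_1,\dots,d_n)$. An *outcome* of $d$ is a limit point of $\sigma^T(d)$. Every outcome lies in
$$E(d)=\{\sigma\in\Delta(A):g_{j,\phi}(\sigma)\le0\text{ for all }j\text{ and }\phi\in\Phi_j\}.$$
Depending on the class, this is the set of CCEs or of correlated equilibria of the declared game.

**Definition 1.** Given the agents, $d$ is an *equilibrium* of the meta-game if, for all $i$ and $d_i'$,
$$\limsup_{T\to\infty}\big[u_i(\sigma^T(d_i',d_{-i}))-u_i(\sigma^T(d))\big]\le0.$$
The game is *manipulation-free* if $d=u$ is an equilibrium.

## 3 General Finite Games

Consider the following game, with $K>1$.

| | Left | Center | Right |
|---|---|---|---|
| **Top** | $1,\ 3$ | $K+1,\ 2$ | $1,\ 0$ |
| **Bottom** | $0,\ 0$ | $K,\ 2$ | $0,\ 3$ |

Top is dominant, and truthful declarations give the row user utility $1$. Committing to a pure action does not help her, so Theorem 1 of [10] does not apply. Suppose that she declares
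$$d_1(r,c)=u_1(r,c)+2K\,[u_2(r,\text{Center})-u_2(r,c)].$$
The uniform mixture of the rows earns $K+\frac12$ under $d_1$ against every column, so her agent earns at least this much in the limit. The bracket is the truthful column agent's regret for not playing Center, and its limiting average is at most zero. Her true utility is therefore at least $K+\frac12$, for any regret-minimizing algorithms.

To generalize, fix $d_{-i}$. For $x\in\Delta(A_i)$, let
$$Q(x)=\{\tau\in\Delta(A_{-i}):g_{j,\phi}(x,\tau)\le0\text{ for all }j\ne i,\ \phi\in\Phi_j\}.$$
This set is nonempty, since it contains the Nash equilibria of the game that $x$ induces among the other agents. The *pessimistic Stackelberg value* is
$$V_i(d_{-i})=\sup_{x\in\Delta(A_i)}\ \min_{\tau\in Q(x)}u_i(x,\tau).$$
With two players, $Q(x)$ is the set of declared best replies to $x$.

**Theorem 1.** *Fix any finite game, a user $i$, and declarations $d_{-i}$.*

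1. *For every $v<V_i(d_{-i})$ there is a declaration of the form*
$$d_i=u_i+\sum_{j\ne i}\sum_{\phi\in\Phi_j}\lambda_{j,\phi}\,g_{j,\phi},\qquad \lambda_{j,\phi}\ge0,$$
*such that, for all agents, every outcome gives user $i$ true utility at least $v$.*
2. *There are agents for which no declaration of user $i$ has an outcome giving her more than $V_i(d_{-i})$.*

For regret-minimizing agents, part 1 also holds with compact metric action sets and continuous payoffs, with finitely many nonzero $\lambda_{j,\phi}$. It therefore covers Cournot competition with bounded quantities and arbitrary continuous demand and costs.

Next, define
$$H_i(d_{-i})=\max\{u_i(\sigma):\sigma\in\Delta(A),\ g_{j,\phi}(\sigma)\le0\text{ for all }j\ne i,\ \phi\in\Phi_j\}.$$

**Theorem 2.** *Fix any finite game and declarations $d$.*

1. *There are agents for which $d$ is an equilibrium with outcome $\sigma$ if and only if $\sigma\in E(d)$ and $u_i(\sigma)\ge V_i(d_{-i})$ for all $i$.*
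2. *The profile $d$ is an equilibrium for all agents if and only if $u_i(\sigma)=H_i(d_{-i})$ for all $i$ and all $\sigma\in E(d)$.*

Taking $d=u$ characterizes the games that are manipulation-free for some agents, and those that are manipulation-free for all agents.

## 4 Two-Player Games

The opposing-interests example of [10] has payoffs
$$u_1=\begin{pmatrix}2&-1\\-1&1\end{pmatrix},\qquad u_2=\begin{pmatrix}-1&1\\3&-1\end{pmatrix}.\tag{1}$$
Its Nash equilibrium plays the top row with probability $2/3$ and has utilities $(1/5,1/3)$. In the meta-game equilibrium found in [10], the top row has probability $2/5$, yet the utilities are again $(1/5,1/3)$. Our next theorem shows that this is a general property of two-player games.

Recall that a two-player game is *nondegenerate* if no mixed strategy with support of size $k$ has more than $k$ pure best replies.

**Theorem 3.** *Fix any finite two-player game and any regret-minimizing agents. Let $d$ be an equilibrium of the meta-game with an outcome $\sigma$, and put $v_i=u_i(\sigma)$. Suppose that one of the following holds:*

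- *(a) every Nash equilibrium of the declared game gives each user $i$ true utility at least $v_i$;*
- *(b) the declared game is nondegenerate and $\sigma$ is one of its Nash equilibria.*

*Then the true game has a Nash equilibrium with utilities $(v_1,v_2)$.*

Condition (a) holds if the declared game has a unique CCE, as in the analysis of [10]. By Theorem 2, it also holds if the agents belong to one of our two classes and $d$ is an equilibrium for that entire class. In particular, if the true game has a unique CCE, any such equilibrium gives exactly the truthful utilities.

Some condition on the outcome is necessary, because suitably chosen agents support a folk theorem.

**Proposition 1.** *In any finite game, $\sigma\in\Delta(A)$ is an equilibrium outcome for some agents and declarations if and only if $u_i(\sigma)\ge\max_{x\in\Delta(A_i)}\min_{a_{-i}}u_i(x,a_{-i})$ for all $i$.*

For example, some agents sustain cooperation in the prisoner's dilemma. We now determine what can be sustained for all agents. Call a function of a row $r$ and a column $c$ *separable* if it has the form $f(r)+f'(c)$.

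**Definition 2.** A set $S_1\times S_2\subseteq A$ is a *stable block with value $v$* if there are $x,x'\in\Delta(S_1)$ and $y,y'\in\Delta(S_2)$ with the following properties.

- (i) $(x',y')$ is a Nash equilibrium of the true game with utilities $v$.
- (ii) The supports of $x$ and $y$ are $S_1$ and $S_2$. Moreover, $u_1(x,c)=v_1$ for all $c\in S_2$, and $u_2(r,y)=v_2$ for all $r\in S_1$.
- (iii) Either $\alpha u_1+\beta u_2$ is separable on the block for some $\alpha,\beta>0$, or one user receives her largest payoff in the game at every cell of the block.

The first alternative in (iii) says that the block is strategically zero-sum [14].

**Theorem 4.** *In any finite two-player game, $v$ is the utility vector of a profile that is an equilibrium for all regret-minimizing agents if and only if there is a stable block with value $v$.*

In the strategically zero-sum case the equilibrium declarations are simple. Each user tells her agent to stay in the block and to minimize the *other* user's true utility.

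Call a two-player game *generic* if each user's payoffs are pairwise distinct and no 2×3 or 3×2 block is strategically zero-sum. Almost all games are generic. As in [10], a 2×2 game has *opposing interests* if one user prefers both diagonal cells to both off-diagonal cells, and the other user has the reverse preference.

**Corollary 1.** *In a generic two-player game, the vectors in Theorem 4 are exactly the utilities of the pure Nash equilibria and of the Nash equilibria whose support is a 2×2 block with opposing interests.*

Thus such equilibria need not exist. A generic 3×3 game whose only Nash equilibrium is completely mixed has none.

## 5 Games with More Players

Theorem 3 fails for three users. Add to (1) a third user whose two actions affect no payoff. Her utility is $1$ if the top row is played and $0$ otherwise. Let $d_1=-u_2$, $d_2=-u_1$ and $d_3=u_3$.

Whatever user 3 declares, the first two agents play an opposing-interests game. Its unique CCE [10, Section 5] has the top row with probability $2/5$ and the left column with probability $1/3$. The true utilities are therefore $(1/5,1/3,2/5)$.

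User 1 cannot gain by deviating. Agent 2 minimizes $u_1$, and the mixture $(2/5,3/5)$ holds $u_1$ to $1/5$ against both rows. Likewise, agent 1 holds $u_2$ to $1/3$, using the mixture $(2/3,1/3)$. So $d$ is an equilibrium for all regret-minimizing agents. Yet every CCE of the true game gives user 3 utility $2/3$.

In almost all games, the mixed case always involves two randomizing users and a group of bystanders, as it does here.

**Theorem 5.** *Fix any number of users and any finite action sets. The following holds for all true games outside a set of Lebesgue measure zero. If $d$ is an equilibrium for all regret-minimizing agents, then its utility vector is $u(z)$ for a mixed strategy profile $z$ of one of two kinds:*

1. *$z$ is a pure Nash equilibrium of the true game.*
2. *Exactly two users randomize in $z$, over a 2×2 block with opposing interests. These two receive the utilities of a Nash equilibrium of the two-player game obtained by fixing the other users' actions at $z$.*

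## 6 Further Related Work

Deng, Schneider and Sivan [6] showed that an optimizer who chooses her own actions can approach the Stackelberg value against a no-regret learner. D'Andrea [5] and Collina et al. [4] study an optimizer facing several learners. Pessimistic commitment values are analyzed by von Stengel and Zamir [21]. Our user cannot choose her actions, and her own agent must also have no regret. Theorem 1 shows that this restriction does not reduce her guarantee. Its lower bound applies ordinary Lagrangian duality to the choice of declaration.

The closest precedent for Theorem 2 is the work of Brown, Schneider and Vodrahalli [3]. They ask when some, or all, pairs of no-swap-regret algorithms form an equilibrium if players may switch algorithms. They also introduce the two-player version of $H_i$. Our Lemma 1 combines the schedule-and-fallback construction of [3, 10, 13] with communication through actions, as in [9].

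Sandomirskiy and Wincelberg [17] characterize games with a unique CCE, and Viossat [20] shows that a unique correlated equilibrium is quasi-strict. Lemma 4 below is a duality argument in the spirit of these works. They study a fixed game, whereas we relate the declared game to the true one.

Strategic distortion of an agent's objective goes back to the delegation literature [8, 19]. Proposition 1 parallels the individual-rationality characterizations in [16, 22]. Other work treats fake payoffs reported to a Stackelberg leader [1], auctions between learning agents [11], payments between agents [12], and the gain from misreporting to a fixed proxy [7].

## 7 Conclusion

A declaration guarantees a user exactly her pessimistic Stackelberg value, in every finite game. When two users both manipulate and the resulting utilities do not depend on the algorithms, they receive Nash utilities of the true game.

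Our results use unrestricted declarations, so they do not subsume analyses of narrower parameter spaces, such as the cost misreports in the Cournot games of [10]. They also concern exact equilibria. The dominance-solvable example of [10] has approximate equilibria with non-Nash utilities, and we have not characterized such equilibria. We also leave open which Nash utilities can be sustained for all agents in the smaller no-swap-regret class.

## Appendix A: Steering Regret-Minimizing Agents

**Lemma 1.** *Fix declarations $d^*$ and a target $\sigma^*\in E(d^*)$. For each $i$ and each $d_i\ne d_i^*$, fix a target $\sigma^{i,d_i}\in E(d_i,d^*_{-i})$. There are agents for which $\sigma^T(d^*)\to\sigma^*$ and $\sigma^T(d_i,d^*_{-i})\to\sigma^{i,d_i}$ for all such $i$ and $d_i$.*

*Proof.* Let $m=|A|$ and $L=\lceil\sqrt T\rceil$. Round each target to a list of $L$ action profiles whose empirical distribution is within $m/L$ of it in $\ell_1$. In a fixed ordering of $A$, a list is described by $m$ counts.

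During the first $\ell=1+m\lceil\log_2(L+1)\rceil$ rounds, each agent uses two of its actions to broadcast bits. Agent $i$ announces whether $d_i\neq d_i^*$ and, if so, the list for $\sigma^{i,d_i}$. If nobody announces a change, the proposed list is that of $\sigma^*$. If exactly one agent announces a change and a valid list, that list is proposed.

Agent $j$ accepts the proposed list if every $g_{j,\phi}$ with $\phi\in\Phi_j$ has average at most $2m\|d_j\|_\infty/L$ on it. The agent then cycles through the list for as long as everyone follows it. In every other event, it switches permanently to a standard no-swap-regret algorithm [2].

Whatever the others do, the regret before the switch is $O(\|d_j\|_\infty(\ell+L+Tm/L))=o(T)$, and the expected regret after it is $o(T)$. So the agents belong to the required class. At $d^*$, or after a unilateral change, all agents accept the list, because the target satisfies their constraints and $|g_{j,\phi}|\le2\|d_j\|_\infty$. The empirical distribution then converges to the target. ∎

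## Appendix B: General Finite Games

**Lemma 2.** *For every $d$ and $i$, some $\sigma\in E(d)$ has $u_i(\sigma)\le V_i(d_{-i})$.*

*Proof.* For $K>0$, consider a finite three-player game. The first player chooses $a_i$, the second chooses $a_{-i}$, and the third chooses a function $g$ from $\{0\}\cup\{g_{j,\phi}:j\ne i,\ \phi\in\Phi_j\}$. Their payoffs are $d_i(a)$, $-u_i(a)-Kg(a)$ and $g(a)$, respectively.

Take a Nash equilibrium in which the first two players use $x_K$ and $\tau_K$. The third player's payoff is
$$\rho_K=\max\{0,\ \max_{j\ne i,\,\phi}g_{j,\phi}(x_K,\tau_K)\}.$$
The second player could deviate to a minimizer of $u_i(x_K,\cdot)$ on $Q(x_K)$. Hence
$$u_i(x_K,\tau_K)+K\rho_K\le V_i(d_{-i}).$$
As $K\to\infty$, this forces $\rho_K\to0$. A limit point $(x,\tau)$ therefore has $\tau\in Q(x)$ and $u_i(x,\tau)\le V_i(d_{-i})$. Also, $x$ is a best reply to $\tau$ under $d_i$. Thus $x\otimes\tau\in E(d)$. ∎

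**Proof of Theorem 1.** For part 1, choose $x$ with $u_i(x,\tau)>v$ for all $\tau\in Q(x)$. Every $\tau$ in the compact set $\{\tau:u_i(x,\tau)\le v\}$ has $g_{j,\phi}(x,\tau)>0$ for some $j\ne i$ and $\phi$. By compactness, finitely many such functions $g_1,\dots,g_s$ suffice. Let $j_k$ be the agent to which $g_k$ belongs.

The compact convex set
$$\{(u_i(x,\tau)-v,\ g_1(x,\tau),\dots,g_s(x,\tau)):\tau\in\Delta(A_{-i})\}$$
misses the nonpositive orthant. Separation gives $\lambda_0,\dots,\lambda_s\ge0$ with
$$\lambda_0(u_i(x,\tau)-v)+\sum_{k\ge1}\lambda_kg_k(x,\tau)>0\quad\text{for all }\tau.$$
Taking $\tau\in Q(x)$ shows that $\lambda_0>0$, so we may assume $\lambda_0=1$.

Declare $d_i=u_i+\sum_{k\ge1}\lambda_kg_k$. Then $d_i(x,a_{-i})>v$ for every $a_{-i}$. Along every history of play,
$$\sum_tu_i(a^t)=\sum_td_i(a^t)-\sum_{k\ge1}\lambda_k\sum_tg_k(a^t)\ \ge\ vT-R_i^T-\sum_{k\ge1}\lambda_kR_{j_k}^T.$$
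Taking expectations and dividing by $T$ proves part 1. The argument is unchanged for compact continuous games, using the weak topology on distributions and the existence of mixed equilibria in such games.

For part 2, fix any $d_i^*$, put $d^*_{-i}=d_{-i}$, and apply Lemma 1. Use Lemma 2 to choose the targets for all declarations of user $i$. ∎

**Proof of Theorem 2.** (1) Suppose that $d$ is an equilibrium. Theorem 1 and Definition 1 give $\liminf_Tu_i(\sigma^T(d))\ge V_i(d_{-i})$, which proves necessity. For sufficiency, apply Lemma 1 with target $\sigma$ at $d$, and with the targets of Lemma 2 at all unilateral deviations.

(2) Every outcome of $(d_i',d_{-i})$ gives user $i$ at most $H_i(d_{-i})$, so the condition is sufficient. If it fails, some $\sigma\in E(d)$ has $u_i(\sigma)<H_i(d_{-i})$. Let $\sigma'$ attain $H_i(d_{-i})$, and let $d_i'\ne d_i$ be a constant function. Then $\sigma'\in E(d_i',d_{-i})$. Lemma 1 gives agents that realize both $\sigma$ and $\sigma'$, and for these agents the deviation is profitable. ∎

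## Appendix C: Two-Player Games

A Nash equilibrium is *quasi-strict* if every pure best reply has positive probability. Norde [15] proved that every finite two-player game has a quasi-strict equilibrium.

**Lemma 3.** *In a nondegenerate game, every Nash equilibrium is quasi-strict, and every action that is a best reply to some strategy is the unique best reply to some strategy.*

*Proof.* These facts are standard. Write $BR$ for the set of pure best replies. At an equilibrium $(x,y)$,
$$|\operatorname{supp}y|\le|BR(x)|\le|\operatorname{supp}x|\le|BR(y)|\le|\operatorname{supp}y|,$$
which proves the first claim.

Suppose that column $c$ is sometimes a best reply but never the unique one. By the minimax theorem, some mixture $w$ of the other columns has $d_2(r,w)\ge d_2(r,c)$ for all $r$. Take a vertex $x$ of the polytope on which $c$ is a best reply, and let $k=|\operatorname{supp}x|$. Then all columns in $\operatorname{supp}w$ are best replies to $x$, and $d_2(r,w)=d_2(r,c)$ on $\operatorname{supp}x$.

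Consider the vectors $(d_2(r,c')-d_2(r,c))_{r\in\operatorname{supp}x}$ for $c'\in BR(x)\setminus\{c\}$. They have rank at least $k-1$ because $x$ is a vertex, and $w$ gives a linear dependence among them. So there are at least $k$ of them, and $|BR(x)|\ge k+1$, a contradiction. ∎

**Proof of Theorem 3.** Shift the true utilities so that $v=(0,0)$. By Theorem 2, $V_1(d_2)\le0$ and $V_2(d_1)\le0$. Until the last step, best replies refer to the declared game.

*Step 1: removing degeneracies.* Group the columns into classes with identical vectors $d_2(\cdot,c)$. Call a class $C$ *essential* if $BR(x)=C$ for some $x$. Different classes tie only on a nowhere dense subset of $\Delta(A_1)$. By continuity, every $x$ has an essential class among its best replies.

For an essential class $C$, let $P_C=\{x:C\subseteq BR(x)\}$. Points with $BR(x)=C$ are dense in $P_C$, since we may mix any point of $P_C$ with one such point. Hence $V_1(d_2)\le0$ implies $\min_{c\in C}u_1(x,c)\le0$ on $P_C$. The minimax theorem gives $y_C\in\Delta(C)$ with
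$$u_1(x,y_C)\le0\quad\text{for all }x\in P_C.\tag{2}$$
Define mixtures $x_R$ for the essential row classes $R$ symmetrically. Let $\Gamma$ be the game with pure strategies $x_R$ and $y_C$ and with the declared payoffs. Essential classes always include a best reply, so every Nash equilibrium of $\Gamma$ induces a Nash equilibrium of the declared game.

*Step 2: a quasi-strict equilibrium.* We choose a quasi-strict equilibrium of $\Gamma$ whose induced profile $(x,y)$ has $u_1(x,y)\ge0$ and $u_2(x,y)\ge0$. Under (a), any equilibrium supplied by Norde's theorem will do. Under (b), Lemma 3 shows that $\Gamma$ is the declared game with the never-best replies removed, and we take $\sigma$ itself.

Let $\mathcal C$ be the set of essential classes $C$ with $x\in P_C$. By quasi-strictness, $y$ is a mixture of the $y_C$, $C\in\mathcal C$, with all weights positive. By (2) and $u_1(x,y)\ge0$,
$$u_1(x,y_C)=0\quad\text{for all }C\in\mathcal C.$$

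*Step 3: a punishment within the support.* We claim that some $y'\in\operatorname{conv}\{y_C:C\in\mathcal C\}$ has $u_1(r,y')\le0$ for every $r\in A_1$. Otherwise, the minimax theorem gives $\hat x\in\Delta(A_1)$ with $u_1(\hat x,y_C)>0$ for all $C\in\mathcal C$.

Put $x_t=(1-t)x+t\hat x$. For small $t>0$, the essential classes outside $\mathcal C$ remain strictly suboptimal, so $x_t\in P_C$ for some $C\in\mathcal C$. But $u_1(x_t,y_C)=t\,u_1(\hat x,y_C)>0$, contradicting (2).

*Step 4: the true equilibrium.* We have $\operatorname{supp}y'\subseteq\operatorname{supp}y$ and $u_1(x,y')=0$. So every row in $\operatorname{supp}x$ is a *true* best reply to $y'$, with utility $0$. Symmetrically, there is $x'$ with $\operatorname{supp}x'\subseteq\operatorname{supp}x$ to which every column in $\operatorname{supp}y$ is a true best reply, with utility $0$. Thus $(x',y')$ is a Nash equilibrium of the true game with utilities $(0,0)$. ∎

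**Proof of Proposition 1.** The value $V_i(d_{-i})$ is always at least the stated maximin value. At $d=0$ it equals that value, and $E(d)=\Delta(A)$. Apply Theorem 2(1). ∎

The next lemma holds for any number of users.

**Lemma 4.** *Let $d$ be an equilibrium for all regret-minimizing agents, with utility vector $v$. There are functions $e_j:A\to\mathbb R$, mixed strategies $z_j$ with supports $S_j$, and numbers $\lambda^i_{j,b}\ge0$ for $j\neq i$ and $b\in S_j$, such that the following hold with $S=\prod_jS_j$:*
$$\sum_j\,[e_j(z_j,a_{-j})-e_j(a)]=0\quad\text{for }a\in S,\tag{3}$$
$$u_i(a)-v_i\le\sum_{j\ne i}\sum_{b\in S_j}\lambda^i_{j,b}\,[e_j(b,a_{-j})-e_j(a)]\quad\text{for }a\in A,\text{ with equality on }S.\tag{4}$$

*Proof.* Write $g_{j,b}$ for the regret function of the constant map $b$. Tucker's theorem [18] states that for every real matrix $G$ there are vectors $\sigma,w\ge0$ with
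$$G\sigma\le0,\qquad G^\top w\ge0,\qquad \sigma+G^\top w>0,\qquad w-G\sigma>0,$$
all coordinatewise. Apply it to the matrix whose rows are the $g_{j,b}$. After adding a CCE to $\sigma$ and normalizing, we may assume $\sigma\in E(d)$.

The function $h=\sum w_{j,b}g_{j,b}$ is nonnegative and has $h(\sigma)\le0$. It follows that $h$ vanishes exactly on $\operatorname{supp}\sigma$, and that $w_{j,b}>0$ exactly when $g_{j,b}(\sigma)=0$.

Let $W_j=\sum_bw_{j,b}$ and $e_j=W_jd_j$. Put $z_j(b)=w_{j,b}/W_j$ if $W_j>0$, and let $z_j$ be uniform on $A_j$ otherwise. Then $h$ equals the left side of (3) on all of $A$, so its expectation under the product distribution $z$ is zero. As $h\ge0$, we obtain (3) and $S\subseteq\operatorname{supp}\sigma$.

By Theorem 2(2), $H_i(d_{-i})=v_i=u_i(\sigma)$. Linear programming duality gives $\mu_{j,b}\ge0$ with
$$u_i-v_i\le\sum_{j\ne i}\sum_b\mu_{j,b}\,g_{j,b}\quad\text{on }A.$$
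Under $\sigma$, the left side has expectation zero and each term on the right has nonpositive expectation. So equality holds on $\operatorname{supp}\sigma$, and $\mu_{j,b}>0$ implies $w_{j,b}>0$. Take $\lambda^i_{j,b}=\mu_{j,b}/W_j$, or $0$ if $W_j=0$. ∎

**Proof of Theorem 4.** Normalize $v=(0,0)$.

*Necessity.* Apply Lemma 4, and put $x=z_1$, $y=z_2$. Averaging (3) over $x$ shows that $e_2(x,\cdot)$ is constant on $S_2$. The equality in (4) then gives $u_1(x,c)=0$ for $c\in S_2$. Together with the symmetric statement, this is (ii).

Let $\Lambda_1=\sum_b\lambda^1_{2,b}$. If $\Lambda_1>0$, put $y'(b)=\lambda^1_{2,b}/\Lambda_1$. Otherwise put $y'=y$. In both cases (4) reads
$$u_1(r,c)\le\Lambda_1[e_2(r,y')-e_2(r,c)],$$
with equality on $S$. Averaging over $y'$ gives $u_1(r,y')\le0$, with equality for $r\in S_1$. Define $\Lambda_2$ and $x'$ symmetrically. Then (i) holds.

If some $\Lambda_i=0$, then $u_i\le0$ everywhere and $u_i=0$ on $S$, which is the second alternative in (iii). Otherwise, $u_1/\Lambda_1+e_2$ and $u_2/\Lambda_2+e_1$ are separable on $S$. By (3), so is $e_1+e_2$. Hence $u_1/\Lambda_1+u_2/\Lambda_2$ is separable on $S$.

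*Sufficiency.* By (i) and (ii), $u_1(r,y')\le0$ with equality on $S_1$, and $u_2(x',c)\le0$ with equality on $S_2$. Suppose first that $f=\alpha u_1+\beta u_2$ is separable on the block. For large $K$, declare
$$d_1(r,c)=\begin{cases}u_2(x',c)-u_2(r,c)&r\in S_1,\\-K&r\notin S_1,\end{cases}\qquad d_2(r,c)=\begin{cases}u_1(r,y')-u_1(r,c)&c\in S_2,\\-K&c\notin S_2.\end{cases}$$
Then $d_2\le-u_1$ and $d_2(\cdot,y')=0$. Any $\sigma$ satisfying agent 2's constraints thus has $u_1(\sigma)\le-d_2(\sigma)\le0$. So $H_1\le0$, and likewise $H_2\le0$. By Theorem 2(2), it remains to show that every declared CCE has true utilities $(0,0)$.

Put
$$h(r,c)=\beta\,[d_1(x,c)-d_1(r,c)]+\alpha\,[d_2(r,y)-d_2(r,c)].$$
On the block, $d_1=-u_2$ and $d_2=-u_1$. There, (ii) and separability give
$$h(r,c)=f(r,c)-f(x,c)-f(r,y)=-f(x,y)=0.$$
Off the block, $h>0$ for large $K$.

Under a CCE $\sigma$, both brackets have nonpositive expectation. Hence $\sigma$ is supported on the block and both expectations are zero. Since $y$ has support $S_2$, agent 2's regret toward every column in $S_2$ is zero. Its regret toward $y'$ is then zero too, which gives $u_1(\sigma)=-d_2(\sigma)=0$. Symmetrically, $u_2(\sigma)=0$.

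For the second alternative in (iii), suppose that $u_2\le0$ everywhere and $u_2=0$ on the block. Then $H_2\le0$ for any declarations. Keep $d_2$, and let $d_1=u_1$ on the rows in $S_1$ and $d_1=-K$ elsewhere. The function
$$[d_1(x,c)-d_1(r,c)]+[d_2(r,y')-d_2(r,c)]$$
is zero on the block and positive off it for large $K$. So every CCE is supported on the block, and under it agent 2 has zero regret toward $y'$. Again its true utilities are $(0,0)$. ∎

**Proof of Corollary 1.** The 1×1 stable blocks are the pure Nash equilibria. Distinctness of payoffs and (ii) exclude 1×$k$ and $k$×1 blocks for $k\ge2$. Distinctness also excludes the second alternative in (iii) for blocks with more than one cell. By genericity, every other stable block is 2×2.

In such a block, $u_1(x,c)=v_1$ for both columns, so $u_1-v_1$ has opposite nonzero signs within each column. Since $u_1(r,y')=v_1$ for both rows, it has opposite signs within each row, and $y'$ has full support on $S_2$. Thus its signs form a checkerboard. The same holds for $u_2-v_2$ and $x'$. Separability of $\alpha u_1+\beta u_2$ forces the two checkerboards to be opposite, so the block has opposing interests.

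Conversely, take an opposing-interests block that supports a Nash equilibrium $(x',y')$. It has a full-support $x$ making $u_1(x,\cdot)$ constant on $S_2$, and the constant is $u_1(x,y')=v_1$. The same holds for $y$, giving (ii). The quantities $u_i(1,1)-u_i(1,2)-u_i(2,1)+u_i(2,2)$ have opposite signs for the two users, giving (iii). ∎

## Appendix D: Games with More Players

**Proof of Theorem 5.** Apply Lemma 4. Averaging (3) over $z_{-j}$ shows that $e_j(b,z_{-j})$ is constant for $b\in S_j$. Averaging the equality in (4) over $z$ then gives $u(z)=v$.

Let $M=\{j:|S_j|\ge2\}$ and $k=|M|$. For $j\notin M$, the terms belonging to $j$ in (3) and (4) vanish whenever $a_j\in S_j$.

*Case $k=0$.* Evaluating (4) at $(a_i,z_{-i})$ gives $u_i(a_i,z_{-i})\le v_i$. So $z$ is a pure Nash equilibrium.

*Case $k=1$.* For the user $i\in M$, (4) makes $u_i$ constant on $S$. This happens only on a null set of games.

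*Case $k=2$.* Fix the other users' actions at $z$. Then (3) and (4) are the conditions of Lemma 4 for the resulting two-player game. The necessity proof of Theorem 4 uses only these conditions, so $S$ is a stable block of that game. Outside a null set, all games obtained by fixing $n-2$ actions are generic. The proof of Corollary 1 now gives the second alternative of the theorem.

*Case $k\ge3$.* We show that this happens only on a null set. Fix $S$, and put $m_j=|S_j|$ and $N=\prod_{j\in M}m_j$. All sums below range over $j\in M$, and all functions are restricted to $S$.

Subtracting $e_j(z_j,\cdot)$ from $e_j$ changes neither (3) nor (4). So we may assume that $e_j$ lies in the space $F_j=\{f:f(z_j,\cdot)=0\}$, which has dimension $N-N/m_j$. Condition (3) becomes $\sum_je_j=0$.

The sum of the spaces $F_j$ is $\{f:f(z)=0\}$, as one sees by averaging out one coordinate at a time and telescoping. It has dimension $N-1$. Thus, for fixed $z$, the admissible tuples $(e_j)$ form a space of dimension $\sum_j(N-N/m_j)-(N-1)$.

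The remaining parameters are $z$, $(\lambda^i_{j,b})_{i,j\in M}$ and $(v_i)_{i\in M}$. They contribute at most $\sum_j(m_j-1)$, $(k-1)\sum_jm_j$ and $k$ dimensions. By the equality in (4), the $kN$ payoffs $(u_i|_S)_{i\in M}$ are a polynomial function of all these parameters. They therefore lie in a semialgebraic set of dimension at most $kN-D$, where
$$D=N+\sum_j\frac N{m_j}-k\sum_jm_j-1.$$

The quantity $D$ increases in each $m_j$, because $N/m_j\ge2^{k-1}>k$. When all $m_j=2$, it equals $2^k+k2^{k-1}-2k^2-1$. This is $1$ for $k=3$, and it is positive for $k\ge4$ because then $2^{k-1}\ge2k$. So $D>0$ and the set is null. There are finitely many choices of $S$, which completes the proof. ∎
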